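# A short proof of the tree lifting theorem for topological polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belk, Lanier, Margalit and Winarski proved that iterated lifting under a post-critically finite topological polynomial brings every tree within distance 2 of the Hubbard tree or, if the map is obstructed, within distance 1 of a tree compatible with the canonical obstruction. We give a short, direct proof of both statements by following the lines dual to the edges of the tree. The unobstructed case reduces to Montel's theorem. The obstructed case reduces to the Koebe distortion theorem, the Schwarz lemma, and the basic properties of the canonical obstruction.

## 1. Introduction

Let $f:\mathbb C\to\mathbb C$ be a post-critically finite topological polynomial, that is, an orientation-preserving branched cover of finite degree $d\ge2$ whose post-critical set $P$ is finite. The points of $P$ are called *marked*. We use the definitions of [BLMW].

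A *tree* is a finite tree in the plane that contains $P$ and has all its leaves in $P$, taken up to isotopy relative to $P$. Its vertices are its marked points and its branch points. A tree $T'$ is an *expansion* of $T$ if $T$ is obtained from $T'$ by collapsing a possibly empty subforest with at most one marked point in each component. Trees are the vertices of a complex $\mathcal T_n$, where $n=|P|$. Two distinct trees are adjacent when one is an expansion of the other. The *lift* $\lambda_f(T)$ is the hull of $P$ in $f^{-1}(T)$, meaning the smallest subtree containing $P$.

If $f$ is *unobstructed*, that is, Thurston equivalent to a polynomial, then the Hubbard tree of that polynomial gives a tree $H_f$. Otherwise $f$ is *obstructed* and has a canonical obstruction $\Gamma_f$, whose definition is recalled in §4.1. The *Levy set* $L_f$ consists of the trees for which $\Gamma_f$ is the boundary of a neighborhood of a subforest.

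**Theorem** ([BLMW, Theorem 1.1]). *Let $T$ be any tree. For all sufficiently large $k$:*

1. *if $f$ is unobstructed, then $\lambda_f^k(T)$ and $H_f$ have a common expansion;*
2. *if $f$ is obstructed, then $\lambda_f^k(T)$ has an expansion in $L_f$.*

*Thus the 2-neighborhood of $H_f$ in the first case, and the 1-neighborhood of $L_f$ in the second, is a nucleus for $\lambda_f$.*

### Previous work

The only earlier proof of the full theorem that I know is the original one. It uses a cell decomposition of Teichmüller space to see that $\mathcal T_n$ is connected, and deduces that orbits are preperiodic in the unobstructed case. It then finds invariant angles on a periodic tree by Brouwer's theorem, folds the zero angles, and collapses an invariant forest. The result is identified with $H_f$ by Poirier's realization theorem [Po] and an Alexander method for branched covers. The obstructed case also needs Selinger's topological characterization of canonical obstructions [S], a structure theory of Levy multicycles, an augmented complex of bubble trees, and a quotient by a group of mapping classes.

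Other methods give related results.

- Nekrashevych [N] obtained contraction on a similar complex for hyperbolic polynomials.
- Wang and Zhang [WZ] proved that the complexity of closed curves decays exponentially, down to a bounded level, under pullback by a post-critically finite polynomial. This reproves the finite curve attractor, a corollary of part (1).
- Bartholdi, Dudko and Pilgrim [BDP] found finite attractors for trees under non-Lattès rational maps with four post-critical points.

These statements give neither the radius 2 nor the obstructed case.

### What is new

The contribution is the proof, which uses none of the machinery of the original argument listed above. In particular, it never looks for a periodic tree.

Each edge of $T$ has a dual line running from $\infty$ to $\infty$, and lines lift homeomorphically. Only a compact middle part of a line matters. In case (1), the lifts of the middle part become too small to block an edge of the Hubbard tree. In case (2), any piece of it that makes a nontrivial trip away from the discs bounded by $\Gamma_f$ loses a definite amount of hyperbolic length at each step, so such trips die out.

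Apart from classical complex analysis and surface topology, we quote only two general properties of canonical obstructions, (P1) and (P2) below. They are among the starting points of Selinger's characterization, so the original proof rests on them too.

Several ingredients are borrowed. The duality between trees and lines is standard and appears in [BLMW, §2]. Lemma 1 is a case of the classical shrinking lemma (see [LM]). Pulling back arcs to control curves goes back to Pilgrim and Tan [PT]. The use of disjoint preimage discs in Lemma 2 comes from the Berstein–Levy argument (see [BFH]). Contraction caused by extra punctures is a standard device [Mc], and a definite loss of length at each step is used, in moduli space, in [BDP].

If $n\le2$, there is only one tree and there is no obstruction. We assume $n\ge3$.

## 2. Trees and lines

A *line* is a properly embedded copy of $\mathbb R$ in $\mathbb C$ that avoids $P$. It is *essential* if it has marked points on both sides. A finite family $\mathcal A$ of disjoint lines *fills* if each complementary region contains at most one marked point. Its *dual tree* has one edge across each line and one vertex in each region, placed at the marked point if there is one.

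Let $T(\mathcal A)$ be the hull of $P$ in the dual tree. The edges dual to inessential lines are discarded, and the edges dual to mutually isotopic lines join into a single edge. So $T(\mathcal A)$ depends only on the isotopy classes of the essential lines of $\mathcal A$.

Every tree is a dual tree. Indeed, its complement is an annulus, foliated by rays that run from the tree to $\infty$. Two rays start at each interior point $x$ of an edge, one on each side, and together they form a line $\sigma_x$. Choosing one such line for each edge gives a dual family.

We need three facts about filling families.

**(D1)** *If $\mathcal A\subset\mathcal B$, then $T(\mathcal B)$ is an expansion of $T(\mathcal A)$.*

Deleting a line collapses its dual edge.

**(D2)** *If $\mathcal A$ is dual to $T$, then $\lambda_f^k(T)=T(f^{-k}\mathcal A)$.*

The critical values of $f^k$ lie in $P$. So each line of $f^{-k}\mathcal A$ maps homeomorphically to a line of $\mathcal A$. Each region of $f^{-k}\mathcal A$ covers a region of $\mathcal A$ with branching only over its vertex, and hence contains exactly one preimage of that vertex. Thus $f^{-k}(T)$ is the dual tree of $f^{-k}\mathcal A$, and the hull of $P$ in it is $\lambda_f^k(T)$.

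**(D3)** *Suppose that each pair $\alpha\in\mathcal A$, $\alpha'\in\mathcal A'$ can be made disjoint by proper homotopies in $\mathbb C\setminus P$. Then $T(\mathcal A)$ and $T(\mathcal A')$ have a common expansion.*

Each essential line is isotopic to a geodesic for the hyperbolic metric of $\mathbb C\setminus P$, and lines that can be homotoped apart have disjoint or equal geodesics [FM, §1.2]. The geodesics of the two families therefore form a single filling family. Apply (D1).

For the rest of the paper, fix a tree $T$ and a dual family $\mathcal A$. After an isotopy, the lines of $\mathcal A$ are smooth.

## 3. The unobstructed case

A Thurston equivalence conjugates the lifting maps, so we may assume that $f$ is a polynomial. Let $\Omega$ be its basin of infinity. The Hubbard tree $H=H_f$ lies in the filled Julia set, so $H\cap\Omega=\varnothing$. This is the only property of $H$ that we use.

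**Lemma 1.** *Let $\mu\subset\mathbb C\setminus P$ be a smooth compact arc that meets $\Omega$. The largest diameter of a component of $f^{-k}(\mu)$ tends to $0$ as $k\to\infty$.*

*Proof.* Choose a bounded simply connected domain $U$ with $\mu\subset U\subset\mathbb C\setminus P$. All branches of all the $f^{-k}$ are defined on $U$. They are uniformly bounded, because every large disc about $0$ contains its own preimage. By Montel's theorem, it suffices to show that any limit $g$ of such branches, with $k\to\infty$, is constant.

Let $z\in U\cap\Omega$. Then $g(z)\in\overline\Omega$. Also $g(z)\notin\Omega$, since $f^k\to\infty$ locally uniformly on $\Omega$. So $g$ maps the nonempty open set $U\cap\Omega$ into $\partial\Omega$, which has empty interior. Hence $g$ is constant. ∎

**Proof of part (1).** On each edge of $H$ choose two distinct interior points $x,y$. The foliation of $\mathbb C\setminus H$ gives two disjoint, isotopic lines $\sigma_x,\sigma_y$ dual to that edge.

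Divide each line of $\mathcal A$ into a compact middle arc and two closed tails contained in $\Omega$. Each line $\tilde\alpha$ of $f^{-k}\mathcal A$ then consists of a lifted middle arc $\tilde\mu$ and two tails in $\Omega$. The arcs $\tilde\mu$ stay in a fixed compact set, and they shrink uniformly by Lemma 1. So, once $k$ is large, no $\tilde\mu$ meets both lines of any pair $\sigma_x,\sigma_y$.

Fix such a $k$, a line $\tilde\alpha$, and an edge of $H$. Say that $\tilde\mu$ misses $\sigma_x$. The tails of $\tilde\alpha$ lie in the annulus $\mathbb C\setminus H$. Within this annulus, each tail is properly homotopic, with its initial point fixed, to the path that follows the foliation out to $\infty$. The new tails miss $\sigma_x$, because their initial points do. Thus $\tilde\alpha$ can be homotoped off $\sigma_x$.

This holds for every line of $f^{-k}\mathcal A$ and every edge of $H$. By (D2) and (D3), the trees $\lambda_f^k(T)$ and $H$ have a common expansion. ∎

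## 4. The obstructed case

### 4.1. Definitions and quoted facts

For a finite set $S\subset\mathbb C$ with at least two points, let $\rho_S(z)|dz|$ be the hyperbolic metric of $\mathbb C\setminus S$. We use two classical facts about it.

**(H1)** The core of a round annulus of modulus $M$ in $\mathbb C\setminus S$ has length at most $\pi/M$. Conversely, there is a universal $\ell_*>0$ with the following property. Every closed geodesic shorter than $\ell_*$ is an iterate of a simple one, and a simple closed geodesic of length $\ell<\ell_*$ is homotopic to the core of a round annulus in $\mathbb C\setminus S$ of modulus at least $1/\ell$. (This is the collar lemma, with the fact that an annulus of large modulus contains a round one of nearly the same modulus [Mc, Chapter 2].)

**(H2)** The density $\rho_S(z)$ is a continuous function of $z\notin S$ and of the points of $S$. The points may collide, provided at least two remain distinct. (Apply the theorems of Montel and Hurwitz to the formula $2/\rho_S(z)=\max|h'(0)|$, where $h:\mathbb D\to\mathbb C\setminus S$ is holomorphic and $h(0)=z$; see also [He].)

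Next we recall Thurston's iteration [DH]. Put $\phi_0=\mathrm{id}$. For $k\ge1$, uniformization gives a homeomorphism $\phi_k$ of $\mathbb C$ such that $\phi_{k-1}\circ f\circ\phi_k^{-1}$ is a polynomial. We scale $\phi_k$ so that $\phi_k(P)$ has diameter 1, and write
$$|x-y|_k=|\phi_k(x)-\phi_k(y)|,\qquad \operatorname{diam}_kE=\operatorname{diam}\phi_k(E).$$

Let $Q=f^{-1}(P)\supset P$. Let $X_k$ and $Y_k$ be $\mathbb C\setminus P$ and $\mathbb C\setminus Q$, with the complex structure given by $\phi_k$ and their own hyperbolic metrics. Then
$$Y_k\subset X_k,\qquad\text{and}\qquad f:Y_k\to X_{k-1}\ \text{ is a locally isometric covering.}$$

A simple closed curve $\gamma\subset\mathbb C\setminus P$ bounds a closed disc $D_\gamma$. It is *essential* if $D_\gamma$ contains at least two marked points, but not all of them. By definition, the *canonical obstruction* $\Gamma=\Gamma_f$ is the set of classes of essential curves whose geodesic length in $X_k$ tends to $0$.

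The following facts hold for every obstructed Thurston map with hyperbolic orbifold. Our orbifold is hyperbolic, since its Euler characteristic is at most $1-n/2<0$.

**(P1)** *$\Gamma$ is a simple Thurston obstruction.* That is, it is a nonempty finite family of disjoint curves, and there are weights $v(\gamma)>0$ such that, for each $\gamma\in\Gamma$,
$$v(\gamma)\le\sum_c\frac{v(f(c))}{\deg(f|_c)},$$
where $c$ runs over the components of $f^{-1}(\Gamma)$ that are homotopic to $\gamma$ in $\mathbb C\setminus P$.

**(P2)** *The geodesic lengths in $X_k$ of the essential curves not in $\Gamma$ have a positive lower bound, independent of $k$ and of the curve.*

These go back to Pilgrim [Pi]. For the formulations used here, see [S, Propositions 2.2 and 3.2, Theorems 3.4 and 3.5].

Represent $\Gamma$ by disjoint smooth curves transverse to $\mathcal A$. By (P1), each of them is isotopic to a component of $f^{-1}(\Gamma)$. After precomposing $f$ with a homeomorphism isotopic to the identity relative to $P$, we may therefore assume that
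$$\Gamma\subset f^{-1}(\Gamma).$$
This changes neither $\lambda_f$ nor $\Gamma_f$, and we take the $\phi_k$ associated with this new $f$. Put $\Delta=\bigcup_{\gamma\in\Gamma}D_\gamma$.

Since $f^k\circ\phi_k^{-1}$ is a polynomial, the maximum principle shows that each $f^{-k}(D_\gamma)$ is a disjoint union of closed discs.

### 4.2. The discs shrink

**Lemma 2.** *The discs $D_\gamma$, for $\gamma\in\Gamma$, are pairwise disjoint. Each is a component of $f^{-1}(\Delta)$, and $\operatorname{diam}_kD_\gamma\to0$.*

*Proof.* Iterating the inequality in (P1) gives the same inequality with $f^k$ in place of $f$. For each $\delta\in\Gamma$, the components of $f^{-k}(\delta)$ bound disjoint discs, so at most one of them is homotopic to $\gamma$. The sum therefore has at most $|\Gamma|$ terms. Hence, for every $k$, some component $c_k$ of $f^{-k}(\Gamma)$ is homotopic to $\gamma$ and satisfies
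$$\deg(f^k|_{c_k})\le N:=|\Gamma|\,\frac{\max v}{\min v}.$$

For each $\delta\in\Gamma$, fix a slightly larger open disc $U_\delta\supset D_\delta$ containing no further marked points. Take $\delta=f^k(c_k)$, and let $V_k$ be the component of $f^{-k}(U_\delta)$ containing $D_{c_k}$. In the coordinate $\phi_k$, the map $f^k:V_k\to U_\delta$ is a holomorphic branched cover between discs. It has degree at most $N$ and is branched only over $P$.

There are only finitely many such covers up to isomorphism, since each is determined by its monodromy. So the triples $(V_k,\,D_{c_k},\,V_k\cap f^{-k}(P))$ fall into finitely many conformal types. The Koebe distortion theorem, applied to the univalent maps $\phi_k|_{V_k}$, gives a constant $C$, independent of $k$, such that
$$\operatorname{diam}_kD_{c_k}\le C\,|a-b|_k\qquad\text{for all distinct }a,b\in P\cap D_\gamma.\tag{1}$$

On the other hand, suppose that a curve of $\Gamma$ has marked points $a,b$ inside it and a marked point $x$ outside it. Its geodesic length tends to $0$, so the round annuli of (H1) give
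$$\frac{|a-b|_k}{|a-x|_k}\longrightarrow0.\tag{2}$$

If another curve $\gamma'\in\Gamma$ lay inside $\gamma$, we could take distinct $a,b$ inside $\gamma'$ and $x$ between the two curves. Then (1) would give $|a-x|_k\le C|a-b|_k$, contradicting (2). So the discs $D_\gamma$ are disjoint.

It follows that $f^{-k}(\Delta)$ is a disjoint union of discs, with boundary $f^{-k}(\Gamma)\supset\Gamma$. Both $D_\gamma$ and $D_{c_k}$ are among these discs. They contain the same marked points, so they are equal. Since $|a-x|_k\le1$, (1) and (2) now give $\operatorname{diam}_kD_\gamma\to0$. ∎

### 4.3. The other points stay apart

Let $Z=\Delta\cup P$. The components of $Z$ and of $f^{-1}(Z)$ are discs and points, and $Z\subset f^{-1}(Z)$.

**Lemma 3.** *There are $\varepsilon>0$ and $q\in Q$ such that, for all $k\ge1$:*

(a) *$\operatorname{diam}_kQ\le1/\varepsilon$;*

(b) *$|a-b|_k\ge\varepsilon$ whenever $a,b\in Q$ lie in different components of $f^{-1}(Z)$;*

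(c) *$|q-a|_k\ge\varepsilon$ for all $a\in P$.*

*Proof.* Let $a,b$ be as in (b), and let $x\in Q$. We claim that $|a-x|_k/|a-b|_k$ is bounded in $k$.

Suppose not. Cut the annulus $\{z:|a-b|_k<|z-a|_k<|a-x|_k\}$ along the concentric circles through the points of $Q$. For suitable $k$, one of the pieces is an annulus in $Y_k$ of arbitrarily large modulus, separating $a,b$ from $x,\infty$. By (H1), the corresponding closed geodesic of $Y_k$ is arbitrarily short, and so is its image in $X_{k-1}$. By (H1) and (P2), that image is homotopic to an iterate of a curve of $\Gamma$. Lifting the homotopy to $Y_k$ gives a loop in $f^{-1}(\Gamma)$ that winds around both $a$ and $b$. So $a$ and $b$ lie in the same disc of $f^{-1}(\Delta)$, a contradiction.

Hence there is $\varepsilon>0$ with $|a-b|_k\ge\varepsilon\operatorname{diam}_kQ$ for all such pairs and all $k\ge1$. Since $\operatorname{diam}_kQ\ge1$, this proves (b). Taking $a,b\in P$ on opposite sides of a curve of $\Gamma$ proves (a).

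The set $Z$ has $m\ge2$ components and contains all the critical values. By Riemann–Hurwitz, $f^{-1}(Z)$ has $dm-(d-1)>m$ components, so one of them misses $Z$. Choose $q\in Q$ in that component. Then (c) follows from (b). ∎

### 4.4. Nontrivial paths lose length

Call a path in $\mathbb C\setminus P$ with both endpoints in $\Delta$ *trivial* if it is homotopic in $\mathbb C\setminus P$, with endpoints fixed, to a path in $\Delta$. Write $\operatorname{len}_k$ for length in $X_k$. By the Schwarz lemma, every path $\beta$ in $\mathbb C\setminus Q$ satisfies
$$\operatorname{len}_k\beta\le(\text{length of }\beta\text{ in }Y_k)=\operatorname{len}_{k-1}(f\circ\beta).\tag{3}$$

**Lemma 4.** *There are $k_0\ge0$ and $\eta>0$ with the following property. If $\beta$ is a nontrivial path that avoids $Q$, then $f\circ\beta$ is nontrivial, and*
$$\operatorname{len}_k\beta+\eta\le\operatorname{len}_{k-1}(f\circ\beta)\qquad\text{for all }k>k_0.$$

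*Proof.* The endpoints of $f\circ\beta$ lie in $f(\Delta)\subset\Delta$. A homotopy of $f\circ\beta$ into $\Delta$ would lift to a homotopy of $\beta$ into $f^{-1}(\Delta)$. The resulting path starts in $\Delta$, so it would stay in $\Delta$ by Lemma 2. Thus $f\circ\beta$ is nontrivial.

Choose $k_0$ so that $\operatorname{diam}_kD_\gamma<\varepsilon/4$ for all $\gamma\in\Gamma$ and all $k>k_0$. Let $D$ be the disc of $\Delta$ in which $\beta$ starts, and pick $a\in P\cap D$. By Lemma 3(b), the open disc $B=\{z:|z-a|_k<\varepsilon/2\}$ satisfies $B\cap Z=D$. So $B\setminus P$ deformation retracts onto $D\setminus P$, and the nontrivial path $\beta$ must leave $B$. In doing so, it crosses the annulus
$$A=\{z:\varepsilon/3\le|z-a|_k\le\varepsilon/2\}.$$

We claim that there is $\kappa>0$, independent of $k$ and $a$, such that
$$\rho_{\phi_k(Q)}(w)-\rho_{\phi_k(P)}(w)\ge\kappa\qquad\text{for all }w\in\phi_k(A).$$
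Translate $\phi_k(a)$ to $0$. By Lemma 3 and the choice of $k_0$:

- $\phi_k(Q)$ lies in the closed disc of radius $1/\varepsilon$, and $\phi_k(P)$ has diameter 1;
- $\phi_k(q)$ is at distance at least $\varepsilon$ from $\phi_k(P)$;
- $|w|\le\varepsilon/2$, and $w$ is at distance at least $\varepsilon/12$ from $\phi_k(Q)$.

These conditions define a compact set of configurations, in which punctures are allowed to coincide. On this set the difference of the two densities is continuous by (H2). It is positive by the strict Schwarz lemma, because $q$ always gives an extra puncture. This proves the claim.

In the coordinate $\phi_k$, the part of $\beta$ in $A$ has Euclidean length at least $\varepsilon/6$. So (3) improves by $\eta=\kappa\varepsilon/6$. ∎

### 4.5. Proof of part (2)

Since $\Delta$ is compact, there is $R$ such that every subarc of a line of $\mathcal A$ with endpoints in $\Delta$ has length at most $R$ in $X_0$. Fix any $k>k_0+R/\eta$.

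*Step 1: every subarc $\beta$ of a line of $f^{-k}\mathcal A$ with endpoints in $\Delta$ is trivial.*

The map $f^k$ carries $\beta$ homeomorphically onto a subarc of a line of $\mathcal A$ with endpoints in $\Delta$. If $\beta$ were nontrivial, we could apply Lemma 4 and (3) to $\beta,f\circ\beta,\dots,f^{k-1}\circ\beta$ in turn. This would give
$$R\ge\operatorname{len}_0(f^k\circ\beta)\ge(k-k_0)\eta>R.$$

*Step 2: after an isotopy of $f^{-k}\mathcal A$, each line meets $\Delta$ in a single chord or not at all.*

Consider a subarc of a line that meets $\Delta$ exactly in its two endpoints. By Step 1, both endpoints lie on the same disc $D$. The subarc and an arc of $\partial D$ bound a bigon outside $D$. The boundary of this bigon is homotopic into $D$ in $\mathbb C\setminus P$. So the bigon contains no marked point, and hence no disc of $\Delta$.

Choose an innermost such bigon and push its subarc across it into $D$. This removes one such subarc and leaves the others unchanged. There are finitely many, by transversality, so we can remove them all.

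*Step 3: the expansion.*

For each $\gamma\in\Gamma$, take the union of $D_\gamma$ with the lines that meet it. There is at least one such line, because the family fills. By Step 2, these unions are pairwise disjoint, and each is a disc with finitely many disjoint rays attached. Choose thin, disjoint regular neighborhoods $N_\gamma$ of them that meet no other lines or marked points. The boundary components of the $N_\gamma$ are lines. Add them to $f^{-k}\mathcal A$ to obtain a filling family $\mathcal B$.

The regions of $\mathcal B$ inside $N_\gamma$ correspond one-to-one to the pieces into which the chords cut $D_\gamma$. So their vertices, and the edges between them, form a subtree of the dual tree that can be drawn in the interior of $D_\gamma$. In particular, the hull of $P\cap D_\gamma$ in $T(\mathcal B)$ lies in the interior of $D_\gamma$, and the boundary of a regular neighborhood of this hull is isotopic to $\gamma$.

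These hulls are disjoint, so they form a subforest whose neighborhood has boundary $\Gamma$. Thus $T(\mathcal B)\in L_f$. By (D1) and (D2), $T(\mathcal B)$ is an expansion of $\lambda_f^k(T)$. ∎

## References

[BDP] L. Bartholdi, D. Dudko and K. M. Pilgrim, *Correspondences on Riemann surfaces: (non-uniform) hyperbolicity and graph attractors*, arXiv:2407.15548.

[BFH] B. Bielefeld, Y. Fisher and J. Hubbard, *The classification of critically preperiodic polynomials as dynamical systems*, J. Amer. Math. Soc. 5 (1992).

[BLMW] J. Belk, J. Lanier, D. Margalit and R. R. Winarski, *Recognizing topological polynomials by lifting trees*, Duke Math. J. 171 (2022); arXiv:1906.07680.

[DH] A. Douady and J. H. Hubbard, *A proof of Thurston's topological characterization of rational functions*, Acta Math. 171 (1993).

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

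[He] D. A. Hejhal, *Universal covering maps for variable regions*, Math. Z. 137 (1974).

[LM] M. Lyubich and Y. Minsky, *Laminations in holomorphic dynamics*, J. Differential Geom. 47 (1997).

[Mc] C. T. McMullen, *Complex Dynamics and Renormalization*, Ann. of Math. Studies 135, Princeton University Press, 1994.

[N] V. Nekrashevych, *Combinatorial models of expanding dynamical systems*, Ergodic Theory Dynam. Systems 34 (2014).

[Pi] K. M. Pilgrim, *Canonical Thurston obstructions*, Adv. Math. 158 (2001).

[Po] A. Poirier, *Hubbard trees*, Fund. Math. 208 (2010).

[PT] K. M. Pilgrim and Tan Lei, *Combining rational maps and controlling obstructions*, Ergodic Theory Dynam. Systems 18 (1998).

[S] N. Selinger, *Topological characterization of canonical Thurston obstructions*, J. Mod. Dyn. 7 (2013). Numbering follows arXiv:1202.1556.

[WZ] S. Wang and G. Zhang, *Polynomial curve systems are exponentially decaying*, arXiv:2601.04871.
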